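\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Cdim}{\mathrm{Cdim}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\begin{center}
\LARGE \textbf{An elementary proof of the gap in canonical dimension for Iwasawa algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Timmins has shown that canonical dimension one does not occur for modules over
the mod $p$ Iwasawa algebra of a compact $p$-adic Lie group whose Lie algebra
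is split semisimple over a proper finite extension of $\Qp$. We give a short
proof of this theorem, valid for every prime $p$ and every coefficient field of
characteristic $p$. It needs neither microlocalisation nor any theorem on
invariant ideals. We construct a subquotient that is free of finite rank over a
power series ring in one variable, and then exhibit a linear operator on it
with infinitely many eigenvalues.
\end{abstract}

\section*{Introduction}

The smooth admissible representations of a compact $p$-adic Lie group $G$, over
a field $k$ of characteristic $p$, are dual to the finitely-generated modules
for the Iwasawa algebra $kG$. The basic measure of the size of such a module is
its \emph{canonical dimension}, an integer between $0$ and $\dim G$ which
vanishes exactly on the finite-dimensional modules. It plays a prominent part in
the mod $p$ Langlands programme, see for instance \cite{BHHMS}, and it is
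natural to ask which values it can take.

Suppose that the Lie algebra of $G$ is split semisimple over a finite extension
$F$ of $\Qp$. For $F=\Qp$, Ardakov \cite{Ard04} ruled out the value one for
simple Lie algebras other than $\mathfrak{sl}_2$. For $F\neq\Qp$, Timmins
\cite{Tim} ruled it out in all cases, and derived from this an upper bound on
the Krull dimension of $kG$ and a finite length criterion for representations
of $GL_n(F)$. More recently Zhao \cite{Zhao} has shown, for $p\geq 3$ and small
open subgroups of $SL_2(F)$, that an infinite-dimensional module has canonical
dimension exactly $[F:\Qp]$ provided that it satisfies a Casimir annihilation
condition. For unrestricted modules, the only proof of Timmins's theorem that we
know of is the original one.

That proof microlocalises a module of canonical dimension one along an element
$g$ of a root subgroup, and uses a normalisation lemma to see that the result is
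finite-dimensional over $k((g-1))$. The characteristic polynomial of a second
element of the root subgroup then shows that a certain torus-invariant ideal is
non-zero. The decisive step is to apply Ardakov's classification of invariant
prime ideals, \cite[Corollary 8.1]{Ard12}, which is a consequence of his control
theorem. An argument with Chevalley groups finishes the proof.

In this article we keep Timmins's idea of playing the characteristic polynomial
off against conjugation by the torus, and dispense with the machinery. In place
of microlocalisation and normalisation we count dimensions in one explicit
filtration, Proposition \ref{free}. In place of Ardakov's theorem we use a
first-order Taylor expansion, Lemma \ref{approx}, and the fact that a matrix has
finitely many eigenvalues. Chevalley groups are avoided by a suitable choice of
lattice. The only results on Iwasawa algebras that we quote are the foundational
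ones in Theorem \ref{standard}.

Two of our tools have antecedents which should be pointed out. The filtration of
Proposition \ref{free} is a hands-on version of the filtration on an algebraic
microlocalisation, \cite[Chapter IV]{LvO}. Lemma \ref{approx} amounts to a
direct treatment, for plane curves, of Chai's rigidity theorem for formal tori
\cite{Chai}. The device of acting by $1+p^n$ and expanding as $n\to\infty$ comes
from there, and similar expansions underlie the work on invariant ideals in
\cite{AWZ}, \cite{Ard12} and \cite{HMS}. No result of \cite{LvO}, \cite{Chai},
\cite{AWZ} or \cite{HMS} is used. Like the original proof, ours is specific to
canonical dimension one.

\section{Main results}

Throughout, $k$ is any field of characteristic $p>0$ and $F$ is a finite
extension of $\Qp$. Modules are left modules. The letter $q$ is reserved for
powers of $p$, and the phrases ``for large $q$'' and ``$q\to\infty$'' are to be
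read accordingly. We write $\mathcal{L}(G)$ for the $\Qp$-Lie algebra of $G$.
The result to be proved is \cite[Theorem 1.1]{Tim}.

\begin{thm}[Timmins]\label{main}
Suppose $F\neq\Qp$, and let $\fg$ be a finite-dimensional split semisimple Lie
algebra over $F$. If $G$ is a compact $p$-adic Lie group with
$\mathcal{L}(G)\cong\fg$ as $\Qp$-Lie algebras, then no finitely-generated
$kG$-module has canonical dimension one.
\end{thm}

Only one feature of $\fg$ enters the proof.

\begin{defn}
An element $e\in\fg$ is \emph{scalable} if $[v,e]=e$ for some $v\in\fg$.
\end{defn}

\begin{thm}\label{general}
The conclusion of Theorem \ref{main} holds, when $F\neq\Qp$, for every
finite-dimensional $F$-Lie algebra $\fg$ that is spanned by its scalable
elements.
\end{thm}

Theorem \ref{general} implies Theorem \ref{main} by Lemma \ref{span}. It also
covers non-split examples. By the Jacobson--Morozov theorem, it applies to any
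semisimple Lie algebra spanned by nilpotent elements, such as
$\mathfrak{sl}_n(D)$ for $n\geq2$ and $D$ a central division algebra over $F$.

Theorem \ref{general} is proved in Section \ref{fixed vectors}, using a lemma on
power series which is established in Section \ref{approximation}.

\section{Canonical dimension}

The canonical dimension of a non-zero finitely-generated module $M$ over
$kG=\varprojlim_{U}k[G/U]$ is
\[ \Cdim(M)=\dim G-\min\{j\mid \mathrm{Ext}^j_{kG}(M,kG)\neq0\}. \]
When $G$ is uniform pro-$p$, we write $J$ for the augmentation ideal of $kG$,
and form associated graded objects using the $J$-adic filtration. We take the
following standard facts as known.

\begin{thm}\label{standard}
Let $G$ be a compact $p$-adic Lie group and $M$ be a non-zero finitely-generated
$kG$-module.
\begin{enumerate}
\item[(a)] Restricting $M$ to an open subgroup of $G$ preserves finite
generation and $\Cdim(M)$.
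\item[(b)] If $G$ is uniform, with minimal set of topological generators
$g_1,\dots,g_d$, then $kG$ is $J$-adically complete and $\gr kG$ is the
commutative polynomial ring over $k$ on the classes of the $g_i-1$ in $J/J^2$.
\item[(c)] If $G$ is uniform, then $\Cdim(M)$ is the Krull dimension of the
$\gr kG$-module $\gr M=\bigoplus_{n\geq0}J^nM/J^{n+1}M$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Lemma 5.4]{AB07} for open normal subgroups, and follows in
general by passing to the normal core. Part (b) is \cite[Theorem 7.24]{DDMS}
with scalars extended to $k$, see also \cite[Lemma 6.2]{Ard12}. For part (c),
see \cite[5.3--5.4]{AB06}.

By (b), if $x\in J$ then power series in $x$ converge in $kG$, so every
$kG$-module is a module over the power series ring $k[[x]]$.

\begin{cor}\label{growth}
Let $G$ be uniform and $\Cdim(M)=1$. Then the dimensions $\dim_k J^nM/J^{n+1}M$
are bounded, and there exist $i$ and $m\in M$ such that
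$(g_i-1)^nm\notin J^{n+1}M$ for all $n\geq0$.
\end{cor}

\begin{proof}
By (c), the Hilbert polynomial of $\gr M$ is a non-zero constant, which gives
the bound. If the second assertion failed, each element of $M/JM$ would be
killed in $\gr M$ by a power of each variable of $\gr kG$. As the
finite-dimensional space $M/JM$ generates $\gr M$, this would make $\gr M$
finite-dimensional.
\end{proof}

\section{The Lie algebra}

Recall from \cite[Corollary 8.34, Theorems 9.8 and 9.10]{DDMS} that a compact
$p$-adic Lie group $G$ has an open uniform subgroup $U$, and that uniform groups
correspond to powerful $\Zp$-Lie algebras by means of the Campbell--Hausdorff
formula. We write $L_U$ for the Lie algebra of $U$, a lattice in
$\mathcal{L}(G)$, and $\exp:L_U\to U$ for the natural bijection. It takes a
basis to a minimal set of topological generators, is a homomorphism on abelian
subalgebras, and satisfies
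\begin{equation}\label{conj}
\exp(v)\exp(v')\exp(v)^{-1}=\exp\Big(\sum_{n\geq0}\frac{\ad(v)^n(v')}{n!}\Big).
\end{equation}
From now on we identify $\mathcal{L}(G)$ with the $F$-Lie algebra $\fg$.

\begin{lem}\label{span}
A split semisimple $F$-Lie algebra is spanned by scalable elements.
\end{lem}

\begin{proof}
For each root $\alpha$, take the usual $\mathfrak{sl}_2$-triple
$e_\alpha,h_\alpha,e_{-\alpha}$. The root vector $e_\alpha$ is scalable, because
$[\frac12h_\alpha,e_\alpha]=e_\alpha$. Hence so is its image
$e_\alpha-h_\alpha-e_{-\alpha}$ under the automorphism $\exp(\ad\,e_{-\alpha})$.
The span of the scalable elements thus contains every $e_\alpha$ and every
$h_\alpha$.
\end{proof}

\begin{lem}\label{lattice}
If $\fg$ is spanned by scalable elements, then $G$ has an open uniform subgroup
$H$ such that $L_H$ has a $\Zp$-basis of scalable elements.
\end{lem}

\begin{proof}
An $F$-multiple of a scalable element is scalable, so $\fg$ has a $\Qp$-basis of
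scalable elements. After multiplying this basis by a large power of $p$, its
$\Zp$-span $L$ satisfies $L\subseteq L_U$ and $[L,L]\subseteq p^2L$. Then $L$ is
powerful and open in $L_U$, and we take $H=\exp(L)$.
\end{proof}

\begin{lem}\label{scaling}
Let $G$ be uniform and $e\in L_G$ be scalable. Put
$A=\{t\in F\mid te\in L_G\}$, an open $\Zp$-submodule of $F$, and let
$u:A\to G$ be the homomorphism $u(t)=\exp(te)$. For every $\gamma\in F$ close
enough to $1$, there exists $\tau\in G$ such that
\[ \tau u(t)\tau^{-1}=u(\gamma t)\quad\text{for all }t\in A. \]
\end{lem}

\begin{proof}
Let $[v,e]=e$. For $\gamma$ close to $1$, the element $(\log\gamma)v$ lies in
$L_G$, and its adjoint action on $Fe$ is multiplication by $\log\gamma$. By
\eqref{conj}, we may take $\tau=\exp((\log\gamma)v)$.
\end{proof}

\section{The free subquotient}

We now pass from a module of canonical dimension one to a module on which we can
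do linear algebra.

\begin{prop}\label{free}
Let $G$ be uniform, $M$ be a $kG$-module and $x\in J$. Suppose that
$\dim_kJ^nM/J^{n+1}M\leq C$ for all $n$, and that some $m\in M$ has
$x^nm\notin J^{n+1}M$ for all $n$. Then the $kG$-module $M$ has a subquotient
$N$ which is free of finite non-zero rank over $k[[x]]$ and satisfies $JN=xN$.
\end{prop}

\begin{proof}
For $j\geq0$, define the subspace
\[ M_j=\{m\in M\mid x^nm\in J^{n+j}M\text{ for some, hence for all large, }n\}. \]
Then $M=M_0\supseteq M_1\supseteq\cdots$, and $M_0\neq M_1$ by hypothesis. We
make three observations.
\begin{enumerate}
\item[(i)] \emph{$J^iM_j\subseteq M_{i+j}$ for all $i,j\geq0$. In particular,
each $M_j$ is a $kG$-submodule.}\\
Since $\gr kG$ is commutative, the operator $\ad(x):\xi\mapsto x\xi-\xi x$ maps
$J^n$ into $J^{n+2}$. In characteristic $p$ we have $\ad(x^q)=\ad(x)^q$, so
$x^q\xi-\xi x^q\in J^{2q}$ for all $\xi\in kG$. If $\xi\in J^i$ and $m\in M_j$,
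it follows that for large $q$,
\[ x^q\xi m\in\xi x^qm+J^{2q}M\subseteq J^{q+i+j}M. \]

\item[(ii)] \emph{$\dim_kM_j/M_{j+1}\leq C$.}\\
Given $C+1$ elements of $M_j$, choose $n$ such that $x^n$ sends all of them into
$J^{n+j}M$. Some non-trivial linear combination of them is then sent into
$J^{n+j+1}M$, and so lies in $M_{j+1}$.

\item[(iii)] \emph{The map $x:M_j/M_{j+1}\to M_{j+1}/M_{j+2}$ is injective.}\\
Indeed, $xm\in M_{j+2}$ and $m\in M_{j+1}$ both mean that
$x^{n+1}m\in J^{n+j+2}M$ for large $n$.
\end{enumerate}
The dimensions of the spaces $M_j/M_{j+1}$ are therefore positive,
non-decreasing and bounded. So there is an $l$ such that the map in (iii) is
bijective for all $j\geq l$. Let $m_1,\dots,m_r\in M_l$ lift a basis of
$M_l/M_{l+1}$. Then $x^im_1,\dots,x^im_r$ lift a basis of $M_{l+i}/M_{l+i+1}$
for every $i\geq 0$.

Put $M_\infty=\bigcap_jM_j$. For each $m\in M_l$ there are unique
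$a_1,\dots,a_r\in k[[x]]$ with
\[ m\equiv a_1m_1+\dots+a_rm_r \pmod{M_\infty}, \]
their coefficients of $x^i$ being determined in turn by working modulo
$M_{l+i+1}$. Their constant terms all vanish if and only if $m\in M_{l+1}$.
Thus $N=M_l/M_\infty$ is free of rank $r\geq1$ over $k[[x]]$, and by (i),
$JN\subseteq M_{l+1}/M_\infty=xN$.
\end{proof}

\section{Fixed vectors}\label{fixed vectors}

In this section we prove Theorem \ref{general}. Let $K=k((x))$. Its $x$-adic
absolute value extends uniquely to an algebraic closure $\overline{K}$. For
$y\in\overline{K}$, write
\[ y_q=(1+y)^{1+q}-1=y+(1+y)y^q, \]
and note that $y_q\to y$ as $q\to\infty$ if $|y|<1$. The next lemma is proved in
Section \ref{approximation}.

\begin{lem}\label{approx}
Let $y\in\overline{K}$ be separable over $K$, with $0<|y|<1$. Suppose that a
non-zero $\Phi\in k[[X]][Y]$ satisfies $\Phi(x_q,y_q)=0$ for all large $q$. Then
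there is an integer $b$ such that
\[ |(1+y)(1+x)^b-1|<|y|. \]
\end{lem}

\begin{prop}\label{fixed}
Let $G$ be uniform, let $g,h\in G$ commute, and put $x=g-1$. Suppose that for
each large $q$, a single element of $G$ conjugates $g$ to $g^{1+q}$ and $h$ to
$h^{1+q}$. Let $N$ be a $kG$-module which is free of finite non-zero rank over
$k[[x]]$, with $JN=xN$. Then for some integer $a\geq0$ and some $b\in\Zp$, the
element $h^{p^a}g^b$ fixes a non-zero vector of $N$.
\end{prop}

\begin{proof}
The element $h$ acts $k[[x]]$-linearly on $N$. Let $z\in\overline{K}$ be one of
its eigenvalues. Since $(h-1)N\subseteq xN$, we have $|z-1|<1$.

We are free to replace $h$ by any $h^{p^a}g^b$. This preserves the hypotheses,
and replaces $z$ by $z^{p^a}(1+x)^b$. Taking $a$ large, we first arrange that
$z$ is separable over $K$. Then, as $b\mapsto|z(1+x)^b-1|$ is continuous on the
compact set $\Zp$, we arrange further that
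\begin{equation}\label{minimal}
|z-1|\leq|z(1+x)^b-1|\quad\text{for all }b\in\Zp.
\end{equation}

Put $y=z-1$, and let $\Phi(x,Y)\in k[[x]][Y]$ be the characteristic polynomial
of $h-1$ on $N$. By the Cayley--Hamilton theorem, the element $\Phi(g-1,h-1)$ of
$kG$ annihilates $N$. Hence so does its conjugate $\Phi(g^{1+q}-1,h^{1+q}-1)$,
for all large $q$. Applying this operator to a $z$-eigenvector of $h$ in
$\overline{K}\otimes_{k[[x]]}N$ gives $\Phi(x_q,y_q)=0$.

If $y\neq0$, then Lemma \ref{approx} contradicts \eqref{minimal}. So $z=1$,
whence $\det(h-1)=0$ and $h-1$ has non-zero kernel on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\Cdim(M)=1$. By Lemma \ref{lattice} and Theorem
\ref{standard}(a), we may assume that $G$ is uniform and that $L_G$ has a basis
of scalable elements. By Corollary \ref{growth} and Proposition \ref{free}, for
some member $e$ of this basis, with $g=\exp(e)$ and $x=g-1$, there is a
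$kG$-module $N$ which is free of finite non-zero rank over $k[[x]]$ and has
$JN=xN$. Let $u:A\to G$ be as in Lemma \ref{scaling}, so that $g=u(1)$.

As $F\neq\Qp$, we can choose $t_0\in A\setminus\Qp$. Lemma \ref{scaling} with
$\gamma=1+q$ shows that Proposition \ref{fixed} applies to $g$ and $h=u(t_0)$.
So $u(t)$ fixes a non-zero vector of $N$, for some $t=p^at_0+b$. Since
$t_0\notin\Qp$, we have $t\neq0$.

Now apply Lemma \ref{scaling} with $\gamma=1+q/t$. For all large $q$, it shows
that $u(t)$ is conjugate in $G$ to
\[ u(t+q)=u(t)g^q, \]
which therefore also fixes a non-zero vector of $N$. On that vector $u(t)$ acts
as $g^{-q}=(1+x^q)^{-1}$. Thus the $K$-linear operator $u(t)$ has infinitely
many eigenvalues on the finite-dimensional space $K\otimes_{k[[x]]}N$, which is
impossible.
\end{proof}

\section{An approximation lemma}\label{approximation}

It remains to prove Lemma \ref{approx}. All evaluations of power series below
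take place in the complete field $K(y)$.

\begin{proof}[Proof of Lemma \ref{approx}]
As $|y|<1$, the minimal polynomial of $y$ over $K$ is $P(x,Y)$ for a monic
$P\in k[[X]][Y]$. Write $\Phi=P^\mu Q$ in $k[[X]][Y]$, with $Q(x,y)\neq0$. By
continuity $Q(x_q,y_q)\neq0$ for large $q$, and so $P(x_q,y_q)=0$.

Since $0<|y|<1$, the element $y$ is not algebraic over $k$, so $P\notin k[Y]$.
Hence there is a largest power $s\geq1$ of $p$ for which we can write
$P(X,Y)=f(X^s,Y)$ with $f\in k[[W]][Y]$, and then
$\partial f/\partial W\neq0$. Put $w=x^s$. As $(x_q)^s=w_q$, we have
\[ f(w,y)=f(w_q,y_q)=0\quad\text{for large }q. \]
Consider
\[ \alpha=(1+w)\frac{\partial f}{\partial W}(w,y),\qquad
   \beta=(1+y)\frac{\partial f}{\partial Y}(w,y). \]
Because $f$ is monic in $Y$, the non-zero polynomial
$\frac{\partial f}{\partial W}(w,Y)\in K[Y]$ has smaller degree than the minimal
polynomial of $y$, so $\alpha\neq0$. Because $y$ is separable, $\beta\neq0$.

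Let $\rho=\max(|w|,|y|)<1$. We have $w_q-w=(1+w)w^q$ and $y_q-y=(1+y)y^q$, and
$f$ has coefficients in $k$. So expanding $f$ to first order about $(w,y)$ gives
\[ |\alpha w^q+\beta y^q|\leq\rho^{2q}\quad\text{for large }q. \]
If $|w|\neq|y|$, the left-hand side would eventually equal $|\alpha|\rho^q$ or
$|\beta|\rho^q$, which is too large. So $|w|=|y|=\rho$, and dividing by
$\beta w^q$ shows that
\[ (y/w)^q\longrightarrow c=-\alpha/\beta\quad\text{as }q\to\infty. \]
Each term of this sequence is the $p$th power of the one before, so $c^p=c$,
that is, $c\in\mathbb{F}_p$. Then $(y/w-c)^q=(y/w)^q-c$ tends to zero, which
means that $|y-cw|<\rho$.

Finally, choose an integer $n\geq0$ whose image in $\mathbb{F}_p$ is $-c$. The
element $(1+y)(1+w)^n-1$ differs from $y-cw$ by terms of absolute value at most
$\rho^2$, so its absolute value is less than $\rho=|y|$. Since $1+w=(1+x)^s$, we
may take $b=sn$.
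\end{proof}

\end{document}
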